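\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{{\bf 1}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{corollary}[stat]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\title{\bf On the noise maximal function of random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{P_t\}_{t\ge0}$ denote the noise semigroup of $N$ independent
bits. Krause has asked whether $f\mapsto\sup_t|P_tf|$ is of weak type
$(1,1)$ uniformly in $N$. We give a partial answer. For monotone $f$
the inequality holds with the optimal constant $1$, whatever the biases
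of the bits. If $f$ is monotone in all but $k$ coordinates, then it
holds with a constant of order $\log^2(k+2)$ that is free of $N$. We do
not settle the question for arbitrary $f$. We do prove that the best
constant for fair bits, finite or not, equals the best constant for all
finite product spaces, for all symmetric conjugation-invariant
continuous-time walks on finite groups, and for all symmetric
continuous-time walks on $\Z$. This ties Krause's question to the $L^1$
problem for symmetric convolution powers.
\end{abstract}

\section{Introduction and main results}

Let $\pi$ be a product probability measure on $\{0,1\}^N$ under which
the $i$th bit equals one with probability $p_i\in(0,1)$. We write
$\E f:=\int f\,d\pi$. Start from a configuration with law $\pi$, and
resample each bit independently at the jump times of its own rate-one
Poisson process. The result is the dynamical bit sequence
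$\{X(t)\}_{t\ge0}$ of Benjamini, H\"aggstr\"om, Peres, and Steif
\cite{BHPS}. It is a stationary reversible Markov chain. Its semigroup,
and the associated \emph{noise maximal function}, are
\begin{equation}
 (P_tf)(x):=\E\big[f(X(t))\,\big|\,X(0)=x\big],
 \qquad f^*:=\sup_{t\ge0}|P_tf|.
\end{equation}
This paper is about the constant $C$ in the inequality
\begin{equation}\label{eq:weak}
 \pi\{f^*>\lambda\}\le\frac C\lambda\,\E|f|\qquad(\lambda>0).
\end{equation}

The theorems of Stein \cite{Stein} and Rota \cite{Rota} bound $f^*$ in
$L^q$ for every $q>1$, uniformly in $N$. Harrow, Kolla, and Schulman
\cite{HKS} and Krause \cite{Krause} proved dimension-free $L^q$ bounds
for spherical means on the cube as well. No general theorem covers
$q=1$, since Ornstein \cite{Ornstein} showed that the weak-type
inequality can fail for the powers of a reversible Markov operator.
Krause \cite[Remark 2.7]{Krause} raised the problem of whether
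\eqref{eq:weak} holds for fair bits with $C$ independent of $N$. For
recent work on the corresponding Euclidean problem, see Spector and
Stockdale \cite{SS} and Wang et al.\ \cite{Wang}.

We fall short of solving Krause's problem for all functions. Our first
result solves it for monotone functions, and for functions that are
monotone outside a bounded number of coordinates. Say that $f$ is
\emph{monotone in coordinate $i$} if it is either nondecreasing in $x_i$
on the whole cube, or nonincreasing in $x_i$ on the whole cube.

\begin{theorem}\label{th:1}
Let $N$ and $p_1,\ldots,p_N$ be arbitrary.
\begin{enumerate}
\item[(a)] If $f$ is monotone in every coordinate, then \eqref{eq:weak}
holds with $C=1$.
\item[(b)] If $f$ is monotone in all but $k\ge1$ coordinates, then
\eqref{eq:weak} holds with $C=A\log^2(k+2)$, where $A$ is a universal
constant.
\end{enumerate}
\end{theorem}

Constant functions show that part (a) is optimal.

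\begin{remark}
Part (a) is false without monotonicity. Regard three fair bits as signs
$\epsilon_1,\epsilon_2,\epsilon_3$, and let
$f:=1+\frac1{25}\epsilon_1+\epsilon_2\epsilon_3
(\frac3{10}+\frac12\epsilon_1)$. Then $f>0$ and $\E f=1$. With
$\rho:=\e^{-t}$,
\begin{equation}
 P_tf-1=\rho\left[\frac{\epsilon_1}{25}+\epsilon_2\epsilon_3
 \left(\frac{3\rho}{10}+\frac{\epsilon_1\rho^2}{2}\right)\right].
\end{equation}
If $\epsilon_1=1$, this is positive for small $\rho$. If
$\epsilon_1=-1$, it is positive at $\rho=3/10$ when
$\epsilon_2\epsilon_3=1$, and at $\rho=1$ when $\epsilon_2\epsilon_3=-1$.
Thus $\min f^*>\E f$. \qed
\end{remark}

Our second result identifies what is at stake in the remaining case.
Given a Markov semigroup $Q=\{Q_t\}_{t\ge0}$ on a countable set with
invariant measure $m$, let $w(Q)$ be the least $C\in[0,\infty]$ such that
\begin{equation}\label{eq:w}
 m\Big\{\sup_{t\ge0}Q_tf>\lambda\Big\}\le\frac C\lambda\int f\,dm
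 \qquad\text{for all $f\ge0$ and $\lambda>0$}.
\end{equation}
Define $W$ to be the supremum over $N$ of $w(P)$, where $P$ is the noise
semigroup of $N$ \emph{fair} bits. Krause's problem asks whether
$W<\infty$.

The noise semigroup of a product of finite probability spaces is defined
as it was for bits. If $\nu$ is a symmetric probability measure on a
countable group, then $Q^\nu_t$ denotes convolution with
$\exp(t(\nu-\delta))$. Here $\delta$ is the point mass at the identity,
and $m$ is counting measure.

\begin{theorem}\label{th:2}
The supremum of $w(Q)$ over any one of the following four classes is
equal to $W$:
\begin{enumerate}
\item[(i)] noise semigroups of finite products of finite probability
spaces;
\item[(ii)] the semigroups $Q^\nu$, where $\nu$ is symmetric and
conjugation invariant on a finite group;
\item[(iii)] the semigroups $Q^\nu$, where $\nu$ is symmetric on a
countable abelian group;
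\item[(iv)] the semigroups $Q^\nu$, where $\nu$ is symmetric and
finitely supported on $\Z$.
\end{enumerate}
\end{theorem}

Class (iv) leads to a problem in ergodic theory. For which probability
measures $\mu$ on $\Z$ is $f\mapsto\sup_n|\mu^{*n}*f|$ of weak type
$(1,1)$? Bellow, Jones, and Rosenblatt \cite{BJR} proved this for
symmetric unimodal $\mu$. Bellow and Calder\'on \cite{BC} proved it for
centered, strictly aperiodic $\mu$ with finite variance. Further
sufficient conditions are in \cite{Cuny,Wed}. To our knowledge, it is
open whether symmetry alone suffices. We will see that an affirmative
answer would force $W<\infty$.

We prove Theorem \ref{th:1} in \S\ref{sec:1} and Theorem \ref{th:2} in
\S\ref{sec:2}. In \S\ref{sec:osc} we bound the oscillations of
$t\mapsto P_tf$ and deduce an almost-sure convergence theorem for
infinitely many bits. Convolution powers are treated in \S\ref{sec:conv}.

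\section{Proof of Theorem \ref{th:1}}\label{sec:1}

Throughout, ``increasing'' means nondecreasing in every coordinate. The
first lemma is the standard semigroup form of Harris's correlation
inequality \cite{Harris}.

\begin{lemma}\label{lem:harris}
If $h$ is increasing, then so is $P_th$. If $g$ and $h$ are both
increasing, or both decreasing, then $\E[g\,P_th]\le\E[gh]$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
Let $\nabla_ih$ denote the value of $h$ at $x_i=1$ minus its value at
$x_i=0$. Then $\nabla_iP_th=\e^{-t}P_t\nabla_ih$, which proves the first
claim. The second follows from
\begin{equation}
 \frac{d}{dt}\E[g\,P_th]
 =-\sum_{i=1}^Np_i(1-p_i)\,\E[\nabla_ig\cdot\nabla_iP_th]\le0.
 \qedhere
\end{equation}
\end{proof}

The maximal function evaluates all of the $P_tf$ at one frozen
configuration. If we evaluate $P_tf$ at $X(t)$ instead, then we obtain a
martingale in reversed time, whose first passage above $\lambda$ is
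controlled by optional stopping. The next proposition shows that, for
increasing events, letting the configuration move can only raise the
probability of a passage. It is an analogue for bits of Slepian's
comparison \cite{Slepian}.

\begin{proposition}\label{pr:compare}
If $0\le t_0<\cdots<t_n$, and $A_0,\ldots,A_n$ are increasing subsets of
$\{0,1\}^N$, then
\begin{equation}
 \pi(A_0\cup\cdots\cup A_n)\le\P\{X(t_j)\in A_j\text{ for some }j\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $g_j:=1-\1_{A_j}$. Define $H_n:=g_n$, and
$H_j:=g_j\,P_{t_{j+1}-t_j}H_{j+1}$ for $j<n$. Each $H_j$ is nonnegative
and decreasing. By the Markov property, $\E H_0$ is the probability that
$X(t_j)\notin A_j$ for all $j$. Lemma \ref{lem:harris} gives
\begin{equation}
 \E[g_0\cdots g_{j-1}H_j]
 =\E[g_0\cdots g_j\,P_{t_{j+1}-t_j}H_{j+1}]
 \le\E[g_0\cdots g_jH_{j+1}].
\end{equation}
By iteration, $\E H_0\le\E[g_0\cdots g_n]=1-\pi(A_0\cup\cdots\cup A_n)$.
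\end{proof}

Reversibility and the Markov property imply that for $0\le s\le t$,
\begin{equation}\label{eq:mart}
 \E\big[g(X(s))\,\big|\,X(r),\ r\ge t\big]=(P_{t-s}g)(X(t)).
\end{equation}
Also $(P_{2t}g)(X(0))=\E[(P_tg)(X(t))\,|\,X(0)]$. Doob's $L^2$
inequality therefore yields Rota's bound
\begin{equation}\label{eq:rota}
 \|g^*\|_2\le2\|g\|_2\qquad\text{for every $g$.}
\end{equation}

We make three reductions. First, if $f$ is monotone in a coordinate,
then so are $f^+$ and $f^-$. Since
$\{f^*>\lambda\}\subseteq\{(f^+)^*>\lambda\}\cup\{(f^-)^*>\lambda\}$, we
may assume that $f\ge0$. Second, after interchanging the labels $0$ and
$1$ where necessary, $f$ is nondecreasing in each coordinate in which it
is monotone. Third, by continuity in $t$, it suffices to bound the
maximum over an arbitrary finite set $\mathcal T$ of times.

\begin{proof}[Proof of part (a)]
The events $\{P_tf>\lambda\}$ are increasing. By Proposition
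\ref{pr:compare}, \eqref{eq:mart}, and Doob's maximal inequality,
\begin{equation}
 \pi\Big\{\max_{t\in\mathcal T}P_tf>\lambda\Big\}
 \le\P\Big\{\max_{t\in\mathcal T}(P_tf)(X(t))>\lambda\Big\}
 \le\frac{\E f}{\lambda}.\qedhere
\end{equation}
\end{proof}

For part (b) we let the monotone coordinates move and keep the others
frozen. The frozen coordinates can resolve time only to precision $1/k$.
We handle them by a dyadic chaining of Rademacher--Menshov type, applied
after truncation at level $\lambda$.

\begin{proof}[Proof of part (b)]
Let $J$ be the set of the $k$ exceptional coordinates, and $I$ its
complement. Write $P^J_t$ and $P^I_t$ for the commuting noise operators
of these two sets, so that $P_t=P_t^JP_t^I$.

\emph{Step 1: Discretizing the noise on $J$.} Define
\begin{equation}
 L:=\big\lceil\log_2(2+k\log(2k))\big\rceil,\qquad n:=2^L-1,\qquad
 u(t):=\frac{\min(\lceil kt\rceil,n)}{k}.
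\end{equation}
We claim that $P^J_tg\le\e\,P^J_{u(t)}g$ for all $g\ge0$ and $t\ge0$.

If $t\le n/k$, then $0\le u(t)-t\le1/k$. With probability at least
$\e^{-1}$, no bit of $J$ is resampled during a period of that length.
The claim follows in this case.

If $t>n/k$, put $\rho:=\e^{-t}$ and $\rho_0:=\e^{-n/k}$, so that
$\rho\le\rho_0\le1/(2k)$ and $(1-\rho_0)^k\ge1/2$. The probability that
the bits of $J$ not resampled by time $t$ form a given set $S$ is
\begin{equation}
 \rho^{|S|}(1-\rho)^{k-|S|}\le\rho_0^{|S|}
 \le2\rho_0^{|S|}(1-\rho_0)^{k-|S|}.
\end{equation}
This proves the claim. Consequently $P_tf\le\e\,v_t$, where
$v_t:=P^J_{u(t)}P^I_tf$, and it remains to estimate
$\max_{t\in\mathcal T}v_t$.

\emph{Step 2: Truncation.} Let $z_t:=\min(v_t,\lambda)$ and
$\phi(t):=\E z_t$. For $s\le t$ define
\begin{equation}
 T_{s,t}:=P^J_{u(t)-u(s)}P^I_{t-s},\qquad d(s,t):=z_t-T_{s,t}z_s.
\end{equation}
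Since $v_t=T_{s,t}v_s$, Jensen's inequality shows that
$T_{s,t}z_s\le z_t$. Therefore
\begin{equation}\label{eq:d}
 0\le d(s,t)\le\lambda,\qquad \E\,d(s,t)=\phi(t)-\phi(s),\qquad
 0\le\phi\le\E f.
\end{equation}
In particular, $\phi$ is nondecreasing.

Let $X_I$ be the dynamical bit sequence on $I$. Let $Y$ be an
independent configuration on $J$, with the law induced by $\pi$, and put
$\Xi(t):=(Y,X_I(t))$. For each fixed value of the coordinates in $J$,
the event $\{v_t>\lambda\}$ is increasing in the remaining coordinates.
Proposition \ref{pr:compare} thus implies that
\begin{equation}\label{eq:unfreeze}
 \pi\Big\{\max_{t\in\mathcal T}v_t>\lambda\Big\}
 \le\P\Big\{\max_{t\in\mathcal T}z_t(\Xi(t))=\lambda\Big\}.
\end{equation}
For $g\ge0$ and $s\in\mathcal T$, define
\begin{equation}
 M_sg:=\max_{t\in\mathcal T,\ t\ge s}(T_{s,t}g)(\Xi(t)).
\end{equation}
We have $T_{s,t}g\le P^I_{t-s}(\sup_uP_u^Jg)$. Apply \eqref{eq:mart} and
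Doob's inequality on $I$, and then \eqref{eq:rota} on $J$, to find that
\begin{equation}\label{eq:M}
 \|M_sg\|_2\le4\|g\|_2.
\end{equation}

\emph{Step 3: Chaining.} Enlarge $\mathcal T$ so that it contains
$0,1/k,\ldots,n/k$. The sets
$\mathcal T_i:=\{t\in\mathcal T:u(t)=i/k\}$, for $0\le i\le n$, then
partition $\mathcal T$ into consecutive nonempty blocks. Let $s_i$ and
$s_i'$ be the first and last elements of $\mathcal T_i$.

Given $t\in\mathcal T_i$, put $i_l:=2^l\lfloor i/2^l\rfloor$, so that
$i_0=i$ and $i_L=0$. By telescoping,
\begin{equation}\label{eq:chain}
 z_t=d(s_i,t)+\sum_{l=0}^{L-1}T_{s_{i_l},t}\,d(s_{i_{l+1}},s_{i_l})
 +T_{s_0,t}z_{s_0}.
\end{equation}
The $l$th summand vanishes unless $i_l$ is an odd multiple of $2^l$, in
which case $i_{l+1}=i_l-2^l$. Accordingly, define
$a_L:=M_{s_0}z_{s_0}$, and for $l<L$ define
\begin{equation}
 a_l:=\max_jM_{s_j}d(s_{j-2^l},s_j),
\end{equation}
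where $j\le n$ ranges over the odd multiples of $2^l$. For fixed $l$ the
intervals $(s_{j-2^l},s_j]$ are disjoint. By \eqref{eq:d} and
\eqref{eq:M},
\begin{equation}
 \E a_l^2\le16\lambda\sum_j\big[\phi(s_j)-\phi(s_{j-2^l})\big]
 \le16\lambda\,\E f.
\end{equation}
Similarly $\E a_L^2\le16\lambda\,\E f$. The inequalities of Minkowski
and Chebyshev now give
\begin{equation}\label{eq:a}
 \P\{a_0+\cdots+a_L\ge\lambda/2\}\le64(L+1)^2\,\frac{\E f}{\lambda}.
\end{equation}

It remains to treat the first term of \eqref{eq:chain}. If $t<t'$ both
lie in $\mathcal T_i$, then $T_{t,t'}=P^I_{t'-t}$, and so
\begin{equation}
 P^I_{t'-t}d(s_i,t)=T_{t,t'}z_t-T_{s_i,t'}z_{s_i}\le d(s_i,t').
\end{equation}
By \eqref{eq:mart}, the variables $d(s_i,t)(\Xi(t))$ form a nonnegative
supermartingale as $t$ runs downward through $\mathcal T_i$. Its initial
mean is $\phi(s_i')-\phi(s_i)$. Hence it reaches $\lambda/2$ with
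probability at most $2[\phi(s_i')-\phi(s_i)]/\lambda$. These bounds sum
over $i$ to at most $2\E f/\lambda$.

Combining this with \eqref{eq:unfreeze}, \eqref{eq:chain},
\eqref{eq:a}, and Step 1, we obtain \eqref{eq:weak} with
$C=\e\,[64(L+1)^2+2]$. This proves part (b).
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:2}

We use three elementary facts. First, $w(Q)$ is unaffected by a linear
change of time, or by multiplying $m$ by a constant. Second,
\eqref{eq:w} needs to be checked only for finite sets $\mathcal T$ of
times. The condition $\max_{t\in\mathcal T}V_t>\lambda$ is open, so an
upper bound on its probability is preserved when the vector
$(V_t)_{t\in\mathcal T}$ converges in distribution. Third, suppose that
$\psi$ is a homomorphism of countable abelian groups, and let $\psi_*$
denote summation over its fibers. Then for $f\ge0$,
\begin{equation}\label{eq:push}
 \|\psi_*f\|_1=\|f\|_1,\qquad
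 \big(Q_t^{\psi_*\nu}\psi_*f\big)(\psi(x))\ge(Q_t^\nu f)(x).
\end{equation}

The first step speeds up the noise by taking parities, a device that
also appears in \cite{BHPS}.

\begin{lemma}\label{lem:product}
Every semigroup in class (i) satisfies $w(Q)\le W$.
\end{lemma}

\begin{proof}
Suppose first that each of the $N$ factors is $H:=(\Z/2\Z)^r$ with the
uniform measure. Take one fair bit $x_{i,h}$ for every $i\le N$ and
$h\in H$, and define
\begin{equation}
 \Phi(x):=\Big(\sum_{h\in H}x_{i,h}\,h\Big)_{i\le N}\in H^N.
\end{equation}
This is a surjective homomorphism, so it carries uniform measure to
uniform measure. Each bit flips at rate $1/2$. Thus the $i$th coordinate
of $\Phi(X(t))$ receives each increment $h\in H$ at rate $1/2$; that is,
it is resampled at rate $2^{r-1}$. It follows that
$P_t(f\circ\Phi)=(Q_{2^{r-1}t}f)\circ\Phi$, whence $w(Q)\le W$.

Any finite probability space with dyadic rational weights is an image of
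such an $H$, and coordinatewise maps intertwine the noise semigroups.
General weights follow by approximation.
\end{proof}

\begin{lemma}\label{lem:group}
Every semigroup in class (ii) satisfies $w(Q)\le W$.
\end{lemma}

\begin{proof}
Let $G$ be the group. Fix $a\in(0,1)$, and put
$\sigma:=(1-a)\delta+a\nu$. Let $\xi_1,\ldots,\xi_N$ have law $\sigma$,
let $\xi_0$ be uniform on $G$, and suppose that all are independent.
Then
\begin{equation}
 \Gamma:=\xi_1\xi_2\cdots\xi_N\xi_0
\end{equation}
is uniform on $G$. Let $R_t$ be the noise semigroup of
$\xi:=(\xi_0,\ldots,\xi_N)$. We will show that for every $s\ge0$ and
every function $f$ on $G$,
\begin{equation}\label{eq:limit}
 R_{s/N}(f\circ\Gamma)-(Q_s^{\sigma*\sigma}f)(\Gamma)\longrightarrow0
 \quad\text{in probability, as $N\to\infty$.}
\end{equation}

The probability that $\xi_0$ is resampled by time $s/N$ tends to zero,
so we disregard that event. Let $S=\{i_1<\cdots<i_r\}$ be the set of
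resampled indices in $\{1,\ldots,N\}$. Let $\xi_1',\ldots,\xi_N'$ be
independent $\sigma$-distributed replacement values. Define
\begin{equation}
 \gamma_i:=\xi_1\cdots\xi_{i-1},\quad
 \zeta_i:=\gamma_i\xi_i^{-1}\gamma_i^{-1},\quad
 \zeta_i':=\gamma_i\xi_i'\gamma_i^{-1},\quad
 \beta_i:=\zeta_i'\zeta_i.
\end{equation}
Make the replacements in decreasing order of index. The prefix
$\gamma_i$ is still intact when $\xi_i$ is replaced, so that replacement
multiplies the product on the left by $\beta_i$. The new value of
$\Gamma$ is therefore $B\Gamma$, where
$B:=\beta_{i_1}\cdots\beta_{i_r}$.

Because $\sigma$ is symmetric and conjugation invariant, the pair
$(\zeta_i,\zeta_i')$ has law $\sigma\otimes\sigma$ conditionally on all
variables of smaller index. Hence the $\beta_i$ are i.i.d.\ with law
$\sigma*\sigma$. They are independent of $S$, and $|S|$ converges in law
to a Poisson variable of mean $s$. So the law of $B$ converges to
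$\kappa:=\exp(s(\sigma*\sigma-\delta))$.

Now perform a second, independent resampling of the same $\xi$, and call
the outcomes $\tilde S$ and $\tilde B$. The pairs
$(\beta_i,\tilde\beta_i)$ are independent for different $i$, by the
reasoning just given. Also
$\P\{S\cap\tilde S\ne\varnothing\}\le s^2/N$. It follows that
$(B,\tilde B)$ converges in law to $\kappa\otimes\kappa$. For each
$h\in G$, the first two moments of $\P(B=h\,|\,\xi)$ thus converge to
$\kappa(h)$ and $\kappa(h)^2$. Therefore $\P(B=h\,|\,\xi)\to\kappa(h)$
in $L^2$, and this proves \eqref{eq:limit}.

Lemma \ref{lem:product} and \eqref{eq:limit} imply that
$w(Q^{\sigma*\sigma})\le W$. Finally,
\begin{equation}
 \sigma*\sigma-\delta=2a(\nu-\delta)+a^2(\nu-\delta)^{*2},
\end{equation}
so $Q^{\sigma*\sigma}_{t/(2a)}\to Q_t^\nu$ as $a\downarrow0$. The lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Consider $Q^\nu$ in class (iii). We must show that
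$\lambda|E|\le W\|f\|_1$ whenever $f\ge0$, the sets $E$ and $\mathcal T$
are finite, and $\max_{t\in\mathcal T}Q_t^\nu f>\lambda$ on $E$. By
approximation in $\ell^1$, we may assume that $f$ and $\nu$ have finite
support. These supports and $E$ generate a finitely generated abelian
group. That group has a homomorphism onto a finite group which is
injective on $E$. The required bound follows from \eqref{eq:push} and
Lemma \ref{lem:group}.

Class (iv) is contained in class (iii), so all four suprema are at most
$W$. Classes (i)--(iii) contain the noise semigroups of fair bits, up to
a change of time. It remains to prove that the supremum over class (iv)
is at least $W$.

Fix $f\ge0$ on the fair cube $\{0,1\}^N$, a finite set $\mathcal T$, and
$\lambda>0$. Let $D:=\{\max_{t\in\mathcal T}P_tf>\lambda\}$. Let $Q$ be
the semigroup of the walk on $\Z^N$ that makes each nearest-neighbor
jump at rate $1/4$. Modulo two, this walk has semigroup $P$. Put
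$\Lambda:=\{0,\ldots,2r-1\}^N$ and $F(x):=f(x\bmod2)\1_\Lambda(x)$. Then
$\|F\|_1=|\Lambda|\,\E f$.

There is a number $r_0$, independent of $r$, such that
$\max_{t\in\mathcal T}Q_tF(x)>\lambda$ whenever $x\bmod2\in D$ and $x$
is at distance at least $r_0$ from $\Lambda^c$. As $r\to\infty$, there
are $(\pi(D)-o(1))|\Lambda|$ such points. The homomorphism
$\psi(x):=\sum_ix_i(2r)^{i-1}$ from $\Z^N$ to $\Z$ is injective on
$\Lambda$. By \eqref{eq:push}, the supremum over class (iv) is at least
$\lambda\pi(D)/\E f$. Optimizing over $N$, $f$, $\mathcal T$, and
$\lambda$ completes the proof.
\end{proof}

\section{An application to oscillations}\label{sec:osc}

Lemma \ref{lem:harris} shows that, for increasing $f$, the frozen
process $\{P_tf\}$ is a demimartingale in reversed time, in the sense of
Newman and Wright \cite{NW}. Their upcrossing argument applies, and we
include it for completeness.

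For $a<b$ and a set $\mathcal T$ of times, let $U_{\mathcal T}(a,b)$ be
the number of passages of $P_tf$ from below $a$ to above $b$, as $t$
decreases through $\mathcal T$.

\begin{proposition}\label{pr:up}
If $f$ is increasing, then for every finite $\mathcal T$,
\begin{equation}
 (b-a)\,\E U_{\mathcal T}(a,b)\le\E(a-f)^+.
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathcal T=\{t_0>\cdots>t_n\}$ and $V_j:=P_{t_j}f$. Put
$\chi_{-1}:=1$ and
\begin{equation}
 \chi_j:=\max\big(\1_{\{V_j>b\}},\ \chi_{j-1}\1_{\{V_j\ge a\}}\big).
\end{equation}
Every $\chi_j$ is increasing. The sequence $\chi_j$ switches to zero
when $V_j$ falls below $a$, and back to one when $V_j$ exceeds $b$.
Consequently,
\begin{equation}
 \sum_{j<n}(1-\chi_j)(V_{j+1}-V_j)
 \ge(b-a)U_{\mathcal T}(a,b)-(a-V_n)^+.
\end{equation}
Since $V_j=P_{t_j-t_{j+1}}V_{j+1}$, we have $\E V_j=\E V_{j+1}$, and
Lemma \ref{lem:harris} gives $\E[\chi_jV_j]\le\E[\chi_jV_{j+1}]$. So the
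left-hand side has nonpositive mean. Jensen's inequality yields
$\E(a-V_n)^+\le\E(a-f)^+$, and the proposition follows.
\end{proof}

\begin{corollary}
Let $\pi$ be a product measure on $\{0,1\}^{\mathbf N}$, and let
$f\in L^1(\pi)$ be increasing. Then $P_tf\to f$ almost surely as
$t\downarrow0$ through the rationals.
\end{corollary}

\begin{proof}
The conditional expectation of $f$ given the first $N$ bits is
increasing, and converges to $f$ in $L^1$. By Fatou's lemma along a
subsequence, Proposition \ref{pr:up} holds for $f$. By monotone
convergence it holds when $\mathcal T$ is the set of positive rationals.
Hence $P_tf$ has an almost-sure limit in $[-\infty,\infty]$. That limit
is $f$, because $P_tf\to f$ in $L^1$.
\end{proof}

\section{A connection to convolution powers}\label{sec:conv}

Theorem \ref{th:2} concerns a bound that is uniform in $\nu$. The next
result shows that a failure of uniformity can be concentrated in a
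single measure, and in discrete time.

\begin{theorem}
If $W=\infty$, then there is a symmetric probability measure $\mu$ on
$\Z$ for which $f\mapsto\sup_n|\mu^{*n}*f|$ is not of weak type $(1,1)$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:2}, for each $j\ge1$ we can find a finitely supported
symmetric probability measure $\nu_j$, a finitely supported $f_j\ge0$,
and finite sets $E_j\subset\Z$ and $\mathcal T_j\subset(0,\infty)$, such
that
\begin{equation}
 |E_j|>j\|f_j\|_1\qquad\text{and}\qquad
 \max_{t\in\mathcal T_j}Q_t^{\nu_j}f_j>1\ \text{ on $E_j$}.
\end{equation}
The measure $((1-a-\epsilon)\delta+a\nu_j)^{*\lfloor t/a\rfloor}$
converges in $\ell^1$ to $\exp(t(\nu_j-\delta))$ as $a\to0$ and
$\epsilon/a\to0$. We may therefore choose positive numbers
$a_1,a_2,\ldots$, with sum at most $1/2$, that decrease so rapidly that
\begin{equation}\label{eq:disc}
 \max_{t\in\mathcal T_j}
 \big((1-a_j-\epsilon_j)\delta+a_j\nu_j\big)^{*\lfloor t/a_j\rfloor}
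 *f_j>1\quad\text{on $E_j$},
\end{equation}
where $\epsilon_j:=\sum_{i>j}a_i$.

Define integers $r_j$ and $b_j:=4r_j+1$ recursively. Take $r_1:=0$, and
for $j\ge2$ take
\begin{equation}
 r_j\ge\frac{\max\mathcal T_j}{a_j}\,
 \max\{b_i|z|:\ i<j,\ z\in\operatorname{supp}\nu_i\}.
\end{equation}
Let $\mu$ be the law of the following step. With probability $a_j$ the
step is of \emph{type $j$}, and equals $b_j$ times a sample from
$\nu_j$. With the remaining probability it equals zero. Clearly $\mu$ is
symmetric.

Define $F_j(b_jy+u):=f_j(y)$ for $y\in\Z$ and $|u|\le2r_j$. Then
$\|F_j\|_1=b_j\|f_j\|_1$. Start the $\mu$-walk at $b_jy+u$, where
$y\in E_j$ and $|u|\le r_j$. Run it for $\lfloor t/a_j\rfloor$ steps,
where $t\in\mathcal T_j$. The steps of type less than $j$ move the walk
by at most $r_j$ in total. On the event that no step has type greater
than $j$, they consequently do not affect the final value of $F_j$.

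By \eqref{eq:disc}, it follows that $\sup_n\mu^{*n}*F_j>1$ at all
$(2r_j+1)|E_j|$ of these starting points. That number exceeds
$\frac j2\|F_j\|_1$. Since $j$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
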